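\documentclass[pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill$\Box$\par\medskip}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bW}{{\bf W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Recovering Instantaneous Dissipation in Turbulence:
The Kolmogorov 4/5th-Law without Time-Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known derivations of the Kolmogorov 4/5ths law require an average over
time or over an ensemble. Taylor, Kurien and Eyink found numerically that
one angle-averaged snapshot nearly satisfies the law, and suggested that it
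would do so exactly at high resolution. We prove a 4/5ths law for single
snapshots, in which an average over separations replaces the average over
time. It is local in space, assumes no statistical symmetry, and holds at
almost every instant for every Euler solution in the Onsager-critical class
$L^3_tB^{1/3}_{3,\infty}$. For H\"older solutions of exponent $1/3$ it holds
at almost every space-time point, with no volume average. At finite Reynolds
number we obtain a Gaussian tail bound on the snapshot-to-snapshot
fluctuations, uniform in viscosity. Exact shear flows show that the variance
in this bound is optimal, and that angle-averaging alone can fail at almost
every time. They also yield a necessary and sufficient condition on the
weights given to the separations.
\end{abstract}
\maketitle

\section{Introduction\label{intro}}

Kolmogorov \cite{K41} predicted that, in the inertial range of homogeneous
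and isotropic turbulence,
\begin{equation}
\overline{[\delta u_L(r\bn;\bx,t)]^3}=-\frac45\,\overline{\eps}\,r,\qquad
\delta u_L(r\bn;\bx,t)=[\bu(\bx+r\bn,t)-\bu(\bx,t)]\cdot\bn .
\end{equation}
Here $\bn$ is a unit vector, $\eps$ is the energy dissipation rate, and the
overline is an ensemble average. Later work has removed the statistical
assumptions one at a time. It is conveniently described in terms of the
angle-averaged energy flux
\begin{equation}
\Pi_r(\bx,t)=-\frac{5}{4r}\int\frac{d\Omega(\bn)}{4\pi}\,
[\delta u_L(r\bn;\bx,t)]^3 .
\label{flux}
\end{equation}
Nie and Tanveer \cite{NT} showed that isotropy is unnecessary if $\Pi_r$ is
averaged over the whole domain and over a long time. Building on Duchon and
Robert \cite{DR}, Eyink \cite{E03} obtained the local law
\begin{equation}
\lim_{r\to0}\int dt\int d\bx\,\varphi(\bx,t)\,[\Pi_r(\bx,t)-\eps(\bx,t)]=0
\label{local}
\end{equation}
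for weak Euler solutions and smooth test functions $\varphi$. Novack
\cite{Novack} removed the assumption, made in that work, that the limit
exists. Versions for the Navier-Stokes equations, and quantitative forms of
the energy balance and of the law, are given in
Refs.~\cite{BCPW,HPZZ,Novack,DDII,Drivas}. To our knowledge, every result of
this kind retains an average over time or over an ensemble. The time window
in Eq.~(\ref{local}) may be short, but it stays fixed while $r\to0$.

Taylor, Kurien and Eyink \cite{TKE} approximated the angle integral in
Eq.~(\ref{flux}) with 73 lattice directions. They found that a single
snapshot of a simulation then comes close to the 4/5ths law, and they
expected the remaining scatter in time to vanish with increasing resolution.
Equation (\ref{local}) does not imply this, since a weakly convergent
sequence may oscillate indefinitely. A recent review \cite{E24} describes
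their instantaneous law as going beyond what could be proved.

We show here that the time average can be removed, provided that the snapshot
is averaged over separations as well as directions. Our main result is that
for every Euler solution in $L^3_tB^{1/3}_{3,\infty}$, for almost every $t$,
and for every continuous $\varphi(\bx)$,
\begin{equation}
\lim_{r\to0}\frac{1}{\ln\log_2(2/r)}\int_r^1\frac{d\rho}{\rho\ln(2/\rho)}
\int d\bx\,\varphi(\bx)\,\Pi_\rho(\bx,t)=\int d\bx\,\varphi(\bx)\,\eps(\bx,t).
\label{main}
\end{equation}
The left side involves the velocity at the one instant $t$ only.

None of the ingredients of Eq.~(\ref{main}) can simply be dropped. Without
the scale average it is false, even for flows with H\"older exponent
arbitrarily close to $1/3$. The simpler weight $d\rho/\rho$ suffices when the
second- and fourth-order scaling exponents satisfy $\zeta_2+\zeta_4=2$, as in
the 1941 theory, but it can fail as soon as $\zeta_2+\zeta_4<2$. The critical
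bound on third-order increments, which Eq.~(\ref{local}) does not need, is
also essential. If it is relaxed by a factor $[\ln\ln(1/r)]^{3/2}$, there is
a flow for which no choice of weights gives convergence in the mean.

The proof compares the fluxes at widely separated scales with martingale
differences in time. Llorente and Nicolau \cite{LN}, and later Castro,
Llorente and Nicolau \cite{CLN}, used dyadic martingales and averages over
shifted grids in a similar way, to study logarithmic means of difference
quotients of H\"older functions. Their cancellation comes from the linearity
of the difference quotient. Ours has to come from the equations of motion,
and the dynamics also determines the admissible weights. We note that the
theorem of Koml\'os \cite{Komlos} gives almost-everywhere Ces\`aro
convergence along some sequence of scales. That sequence depends on the whole
history of the flow, so it does not give a law for snapshots.

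In section \ref{flows} we describe two classes of flows and derive the
estimates which the dynamics imposes on $\Pi_r$. In section \ref{avg} we
define the scale average, prove the snapshot law, bound its fluctuations at
finite viscosity, and construct flows which attain the bound. Section
\ref{disc} discusses the scope of the results.

\section{Flows and Energy Balance\label{flows}}

We consider the equations
\begin{equation}
\partial_t\bu+\nabla\cdot(\bu\otimes\bu)+\nabla p=\nu\nabla^2\bu+\bff,\qquad
\nabla\cdot\bu=\nabla\cdot\bff=0,
\label{NS}
\end{equation}
in a three-dimensional periodic box of side $2\pi$, for $0<t<1$ and
$0\le\nu\le1$. Solutions are smooth if $\nu>0$. If $\nu=0$ they are
distributional, with $\bu\in L^3$ and $\bff\in L^{3/2}$ in space-time. In both
cases the pressure has zero mean and the dissipation is defined by
\begin{equation}
\partial_t\tfrac12|\bu|^2+\nabla\cdot{\bf J}
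=-\eps+\bff\cdot\bu+\tfrac\nu2\nabla^2|\bu|^2,\qquad
{\bf J}=(\tfrac12|\bu|^2+p)\bu .
\label{energy}
\end{equation}
Thus $\eps=\nu|\nabla\bu|^2$ for $\nu>0$, and $\eps$ is the Duchon-Robert
distribution for $\nu=0$. We do not assume that the latter has a sign.

Brackets $\av{\cdot}$ denote the volume average at fixed time, and
$\|g\|_p=\av{|g|^p}^{1/p}$. We write $\delta_\by g=g(\cdot+\by)-g$ and
$g^\varphi(t)=\av{\varphi g}$ for a spatial weight $\varphi$. Separations
satisfy $0<r\le1$. The subscript $\ell$ denotes a standard spatial
mollification at scale $\ell$.

Our starting point is an exact balance at finite $r$. Identities of this type
are due to Refs.~\cite{DR,E03,Novack}; we derive the form that we need. Let
$a_r=5/(4\pi r^5)$ and define, for $|\by|<r$,
\begin{equation}
K_{ij}=a_r[(r^2-|\by|^2)\delta_{ij}+y_iy_j],\qquad
\chi_r=\tfrac32a_r(r^2-|\by|^2),\qquad \psi_r=a_r|\by|^2 ,
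\end{equation}
with all three kernels zero outside the ball. Both $\chi_r$ and $\psi_r$ have
unit integral. With $\Xi=a_r(r^2-|\by|^2)_+^2/8$ one has
$K_{ij}=\chi_r\delta_{ij}+\partial_i\partial_j\Xi$ and
$\psi_r=\chi_r+\nabla^2\Xi$. Hence $\partial_jK_{ij}=\partial_i\psi_r$, and
$K*\bu=\chi_r*\bu=:\tilde\bu$. We define $\tilde\bff$ in the same way.

\begin{lemma}\label{balance}
In the sense of distributions,
\begin{equation}
\Pi_r-\eps=\partial_te_r+\nabla\cdot({\bf J}-{\bf J}_r)+s_r+\nu v_r ,
\label{KHM}
\end{equation}
where, with $\bu'=\bu(\bx+\by)$,
\begin{align*}
e_r&=\tfrac12\bu\cdot(\bu-\tilde\bu),\qquad
s_r=\tfrac12[\bff\cdot(\tilde\bu-\bu)+\bu\cdot(\tilde\bff-\bff)],\\
v_r&=\tfrac12[\tilde\bu\cdot\nabla^2\bu+\bu\cdot\nabla^2\tilde\bu
-\nabla^2|\bu|^2],\\
{\bf J}_r&=\tfrac12[(\bu\cdot\tilde\bu)\bu+p\tilde\bu+(\psi_r*p)\bu]
+\tfrac14\int K_{ij}(\by)\,u_i'u_j'\,\delta_\by\bu\,d\by .
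\end{align*}
The term $\nu v_r$ is absent when $\nu=0$.
\end{lemma}

\begin{pf}
For any vector $\bw$, the measure $(\partial_kK_{ij})w_iw_jw_k$ vanishes
inside the ball. On the sphere it has surface density
$-a_rr^2(\bn\cdot\bw)^3$. Taking $\bw=\delta_\by\bu$ and integrating in $\by$
therefore gives $4\Pi_r$. Expanding the product and using incompressibility,
\begin{align}
4\Pi_r={}&-\partial_k[K_{ij}*(u_iu_ju_k)-u_kK_{ij}*(u_iu_j)]\nonumber\\
&+2u_i\partial_kK_{ij}*(u_ju_k)-2u_iu_k\partial_k\tilde u_i .
\label{expand}
\end{align}
Convolution of Eq.~(\ref{NS}) with $K$ gives
\[
\partial_t\tilde u_i+\partial_kK_{ij}*(u_ju_k)+\partial_i\psi_r*p
=\tilde f_i+\nu\nabla^2\tilde u_i .
\]
Multiply this by $u_i$, multiply Eq.~(\ref{NS}) by $\tilde\bu$, and add. For
weak solutions the product rule is justified by mollifying in time, because
$\nabla K$ and $\nabla\psi_r$ are finite measures, so that
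$\nabla\tilde\bu\in L^3$ and $\partial_t\tilde\bu\in L^{3/2}$. By
Eq.~(\ref{expand}) the result is
\[
\partial_t\tfrac12\bu\cdot\tilde\bu+\nabla\cdot{\bf J}_r=-\Pi_r
+\tfrac12(\bff\cdot\tilde\bu+\bu\cdot\tilde\bff)
+\tfrac\nu2(\tilde\bu\cdot\nabla^2\bu+\bu\cdot\nabla^2\tilde\bu).
\]
Subtracting this from Eq.~(\ref{energy}) gives Eq.~(\ref{KHM}).
\end{pf}

We measure the third-order increments by the Besov norm
\[
M(t)=\|\bu(t)\|_3+\sup_{\by\ne0}|\by|^{-1/3}\|\delta_\by\bu(t)\|_3 .
\]
The Calder\'on-Zygmund inequality gives $\|p\|_{3/2}\le CM^2$ and
$\|\delta_\by p\|_{3/2}\le CM^2|\by|^{1/3}$. Every term of $e_r$ and of
${\bf J}-{\bf J}_r$ contains an increment of $\bu$ or $p$ over a distance at
most $r$. In $s_r^\varphi$ the convolution can be moved from $\bff$ to
$\varphi\bu$. H\"older's inequality then gives
\begin{gather}
\|\Pi_r\|_1\le\tfrac54M^3,\qquad \|e_r\|_1\le CM^2r^{1/3},\qquad
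\|{\bf J}-{\bf J}_r\|_1\le CM^3r^{1/3},\nonumber\\
|s_r^\varphi|\le CM\|\bff\|_{3/2}\|\varphi\|_{C^1}r^{1/3}.
\label{basic}
\end{gather}

\subsection{Critical Euler flows\label{critical}}

We call a solution with $\nu=0$ \emph{critical} if
$\int_0^1M(t)^3dt<\infty$, that is, if $\bu\in L^3_tB^{1/3}_{3,\infty}$. This
is the borderline class for anomalous dissipation, since any Besov exponent
above $1/3$ forces $\eps=0$ \cite{CET,CCFS}. It allows intermittency, because
no moment above the third is assumed to scale in a particular way.

\begin{lemma}\label{rough}
For a critical flow there is a constant $C$, independent of $r$, such that
\begin{equation}
\Big|\int_0^1\av{\vartheta\,(\Pi_r-\eps)}\,dt\Big|
\le Cr^{1/3}\|\vartheta\|_{C^1}
\label{weakrate}
\end{equation}
for all space-time test functions $\vartheta$. For every space-time shift $z$
with $|z|\le1$,
\begin{equation}
\|\Pi_r(\cdot+z)-\Pi_r\|_{L^1_{\bx,t}}\le Cr^{-1}|z|^{1/21},
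\label{shift}
\end{equation}
where the norm is taken over the set on which both terms are defined.
\end{lemma}

\begin{pf}
Equations (\ref{KHM}) and (\ref{basic}) give Eq.~(\ref{weakrate}). By Young's
inequality, $\|\partial_t\bu_\ell\|_3\le C\ell^{-2}(M^2+\|\bff\|_{3/2})$, and
the last factor lies in $L^{3/2}(0,1)$. Hence
$\|\bu_\ell(t+h)-\bu_\ell(t)\|_3\le C\ell^{-2}|h|^{1/3}$. Also
$\|\bu-\bu_\ell\|_{L^3_{\bx,t}}\le C\ell^{1/3}$. The choice $\ell=|h|^{1/7}$
shows that a time shift $h$ changes $\bu$ by at most $C|h|^{1/21}$ in
$L^3_{\bx,t}$. Spatial shifts obey a better bound by assumption. Since
$r\Pi_r$ is an average of cubic expressions in translates of $\bu$,
H\"older's inequality gives Eq.~(\ref{shift}).
\end{pf}

\subsection{Flows with scaling bounds\label{scaling}}

For quantitative results we allow $\nu\ge0$. We assume that, for almost every
$t$ and all $\by$,
\begin{equation}
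\|\bu\|_4+\|\bff\|_2\le M_0,\qquad
\|\delta_\by\bu\|_p\le M_0|\by|^{\zeta_p/p}\quad(p=2,3,4),
\label{bounds}
\end{equation}
with $\zeta_3=1$, $\zeta_2\ge2/3$, $\zeta_4\ge1/3$ and
$\zeta_2+\zeta_4\le2$. The values $\zeta_2=2/3$ and $\zeta_4=1/3$ already
follow from the third-order bound, by H\"older's inequality and Besov
embedding. If $\zeta_2+\zeta_4>2$, the Cauchy-Schwarz inequality gives
$\|\Pi_r\|_1\to0$, so that case is of no interest. We set
\begin{equation}
\kappa=\frac{2-\zeta_4}{\zeta_2}\ge1,\qquad \eta=\nu^{1/(2-\zeta_2)} .
\label{kappa}
\end{equation}
The dissipation length $\eta$ is the one used in Refs.~\cite{DN,Novack}. The
1941 exponents $\zeta_p=p/3$ give $\kappa=1$ and $\eta=\nu^{3/4}$.

The next lemma confines the fluctuations of $\Pi_r^\varphi$ to time scales
between $r^{\kappa\zeta_2}$ and $r^{\zeta_2}$.

\begin{lemma}\label{fine}
Assume Eq.~(\ref{bounds}), and let $\varphi\in C^2$ and $r\ge\eta$. Then
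$|\Pi_r^\varphi|\le C$ and
\begin{equation}
\Pi_r^\varphi-\eps^\varphi=\frac{d}{dt}e_r^\varphi+b_r,\qquad
|e_r^\varphi|\le Cr^{\zeta_2},\qquad
|b_r|\le C[r^{1/3}+(\eta/r)^{2-\zeta_2}].
\label{slow}
\end{equation}
For $t,t'$ outside a null set,
\begin{equation}
|\Pi_r^\varphi(t)-\Pi_r^\varphi(t')|
\le C\left(|t-t'|/r^{\kappa\zeta_2}\right)^{1/7}.
\label{fast}
\end{equation}
The constant $C$ depends only on $M_0$ and $\|\varphi\|_{C^2}$.
\end{lemma}

\begin{pf}
Since $\chi_r$ is even,
$e_r^\varphi=\frac14\int\chi_r(\by)
\av{\delta_\by(\varphi\bu)\cdot\delta_\by\bu}\,d\by=O(r^{\zeta_2})$.
Integration by parts gives
\[
v_r^\varphi=\av{\varphi\bu\cdot\nabla^2\tilde\bu}
+\av{\bu\cdot(\nabla\varphi\cdot\nabla)\tilde\bu}
+\tfrac12\av{\nabla^2\varphi\;\bu\cdot(\tilde\bu-\bu)} .
\]
The measure $\nabla^2\chi_r$ is even, has zero mass, and has total variation
$Cr^{-2}$. The first term is therefore
$-\frac12\int\av{\delta_\by(\varphi\bu)\cdot\delta_\by\bu}\,
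\nabla^2\chi_r(d\by)=O(r^{\zeta_2-2})$. The other two are
$O(r^{\zeta_2/2-1})$ and $O(1)$, which are smaller. With Eqs.~(\ref{KHM}) and
(\ref{basic}), this proves Eq.~(\ref{slow}) and the bound on $\Pi_r^\varphi$.

For Eq.~(\ref{fast}) we remove the sweeping by large scales by
differentiating along the coarse-grained flow, as in Ref.~\cite{Isett}. Put
$s=\zeta_4/4\in[1/12,1/3]$, take $\ell\le r$, and let $\bU=\bu_\ell$. Then
\[
\partial_t\bU+\bU\cdot\nabla\bU={\bf A},\qquad
{\bf A}=-\nabla p_\ell-\nabla\cdot[(\bu\otimes\bu)_\ell-\bU\otimes\bU]
+\bff_\ell+\nu\nabla^2\bU .
\]
The stress in square brackets is unchanged when a constant is subtracted from
$\bu$. Differentiating it and then taking that constant to be $\bu(\bx)$
expresses its gradient through products of two increments, as in
Ref.~\cite{CET}. Its divergence is thus $O(\ell^{2s-1})$ in $L^2$.

The pressure gradient obeys the same bound. The Littlewood-Paley component of
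$p$ at wave number $2^j$ is $p_j=\partial_a\partial_bL_j*(u_au_b)$, where
$L_j(\by)=2^jL(2^j\by)$ and $L$ is an even Schwartz function. By
incompressibility,
\[
p_j=\int\partial_a\partial_bL_j(\by)\,\delta_\by u_a\,\delta_\by u_b\,d\by,
\qquad\text{so}\qquad \|p_j\|_2\le C2^{-2sj}.
\]
Hence $\|\nabla p_\ell\|_2\le C\sum_j\min(2^j,\ell^{-1})2^{-2sj}
\le C\ell^{2s-1}$. Altogether
$\|{\bf A}\|_2\le C(\ell^{2s-1}+\nu\ell^{\zeta_2/2-2})$.

The increment $\bW=\delta_{r\bn}\bU$ satisfies
\[
\partial_t\bW+\bU\cdot\nabla\bW
=-\bW\cdot\nabla\bU(\bx+r\bn)+\delta_{r\bn}{\bf A},
\]
with $\|\bW\|_4\le Cr^s$ and $\|\nabla\bU\|_4\le C\ell^{s-1}$. Let $Q(t)$ be
the value of $\Pi_r^\varphi$ computed from $\bU$ instead of $\bu$. In $dQ/dt$
we integrate the advection term by parts onto $\varphi$, and obtain
\[
\Big|\frac{dQ}{dt}\Big|\le\frac Cr\Big[r^{3s}+r^{3s}\ell^{s-1}
+r^{2s}\big(\ell^{2s-1}+\nu\ell^{\zeta_2/2-2}\big)\Big]
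\le Cr^{\zeta_4-2}(r/\ell)^2 .
\]
For the viscous term we used $\nu\le r^{2-\zeta_2}$ and
$\zeta_2+\zeta_4\le2$. The third-order bound gives
$|Q-\Pi_r^\varphi|\le C(\ell/r)^{1/3}$. With $h=|t-t'|/r^{2-\zeta_4}$, the
left side of Eq.~(\ref{fast}) is then at most
$C[(\ell/r)^{1/3}+h(r/\ell)^2]$. For $h\le1$ choose $\ell=rh^{3/7}$. For
$h>1$ use $|\Pi_r^\varphi|\le C$.
\end{pf}

\section{Scale-Averaging Technique\label{avg}}

A scale average is specified by a probability measure $m$ on $(0,1]$. For any
quantity $X_r$ depending on the separation we write
\[
X[m]=\int X_r\,dm(r).
\]
A point mass corresponds to the procedure of Ref.~\cite{TKE}. Two further
choices are the logarithmic and doubly logarithmic averages over
$r\le\rho\le1$,
\begin{equation}
dm_r^{\rm L}=\frac{1}{\ln(1/r)}\frac{d\rho}{\rho},\qquad
dm_r^{\rm LL}=\frac{1}{\ln\log_2(2/r)}\frac{d\rho}{\rho\ln(2/\rho)} .
\end{equation}

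Lemma \ref{fine} suggests that the fluxes at scales $r$ and $r'$ decorrelate
once $r'\ll r^\kappa$. For $\kappa\ge1$ we therefore divide the scales into
bands
\[
B_i=(2^{-n_{i+1}},2^{-n_i}],\qquad n_0=0,\qquad
n_{i+1}=\lfloor\kappa n_i\rfloor+1,
\]
and define
\begin{equation}
m_i=m(B_i),\qquad V_\kappa(m)=\sum_{i\ge0}m_i^2 .
\end{equation}
The number $1/V_\kappa$ counts the bands which $m$ effectively samples. Note
that $(\max_im_i)^2\le V_\kappa\le\max_im_i$. For $\kappa=1$ the bands are
octaves. For any two values of $\kappa$ greater than one, each band of one
family meets a bounded number of bands of the other, so the two quantities
$V_\kappa$ are comparable. For $\kappa=2$ we have $n_i=2^i-1$, and
$m_r^{\rm LL}$ gives equal mass to the bands contained in $[r,1]$.
Consequently, for small $r$,
\begin{equation}
V_\kappa(m_r^{\rm L})\le\kappa-1+\frac1{\log_2(1/r)},\qquad
V_\kappa(m_r^{\rm LL})\le\frac{C_\kappa}{\ln\ln(1/r)} .
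\label{Vbounds}
\end{equation}
The first bound follows from $n_{i+1}-n_i\le(\kappa-1)n_i+1$.

\subsection{Extracting the weak limit}

We first show that a scale average turns weak convergence with a power-law
rate into pointwise convergence.

\begin{lemma}\label{abstract}
Let $X$ and $X_r$ be integrable functions on the unit torus in $d$
dimensions, with $X_r$ jointly measurable and $|X_r|\le F\in L^1$. Suppose
that, for some $0<\gamma\le1$, all smooth $\vartheta$ and all shifts $z$,
\begin{equation}
\Big|\int\vartheta\,(X_r-X)\Big|\le Cr^\gamma\|\vartheta\|_{C^1},\qquad
\|X_r(\cdot+z)-X_r\|_{L^1}\le Cr^{-1}|z|^\gamma .
\label{hyp}
\end{equation}
Then $X[m]\to X$ in $L^1$ as $V_2(m)\to0$, and $X[m_r^{\rm LL}]\to X$ almost
everywhere as $r\to0$.
\end{lemma}

\begin{pf}
Let $h_j=2^{-2^j}$ for $j\ge0$ and $h_j=1$ for $j<0$. Shift the dyadic grid by
a uniformly distributed vector $\sigma$, and let $P_j$ replace a function by
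its averages over the shifted cubes of side $h_j$. For each $\sigma$ these are
nested conditional expectations. Norms and null sets below refer to the
product of the torus with the space of shifts. The conclusions do not involve
$\sigma$, so it suffices to prove them on this product.

If $g$ is independent of $\sigma$, then $\|P_jg\|_{L^1}=\|k_j*g\|_{L^1}$,
where $k_j$ is the normalized indicator of a centered cube of side $h_j$.
Also $\|k_j*\vartheta\|_{C^1}\le Ch_j^{-1}\|\vartheta\|_\infty$. By duality
and Eq.~(\ref{hyp}),
\[
\|P_j(X_r-X)\|_{L^1}\le Cr^\gamma/h_j,\qquad
\|X_r-P_jX_r\|_{L^1}\le Ch_j^\gamma/r .
\]
Use the bands with $\kappa=2$, so that $2^{1-2^{i+1}}<r\le2^{1-2^i}$ on
$B_i$. Let $Z_i$ be the $m$-average of $X_r$ over $B_i$, omitting bands with
$m_i=0$. Then $X[m]=\sum_im_iZ_i$. Fix an integer $q$ with $2^q\gamma\ge3$.
The two estimates, with $j=i-q$ and $j=i+q$ respectively, give
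\[
Z_i=P_{i-q}X+(P_{i+q}-P_{i-q})Z_i+R_i,\qquad
\|R_i\|_{L^1}\le C2^{-\gamma2^{i-1}} .
\]

For $\Lambda>0$ put $F_\Lambda=F{\bf 1}_{F>\Lambda}$ and
$D_i=(P_{i+q}-P_{i-q})(Z_i{\bf 1}_{F\le\Lambda})$. Then
\begin{equation}
|X[m]-X|\le\Big|\sum_im_iD_i\Big|
+\sum_im_i\big[\,|P_{i-q}X-X|+|R_i|+(P_{i+q}+P_{i-q})F_\Lambda\big].
\label{decomp}
\end{equation}
We have $|D_i|\le2\Lambda$. If $j\ge i+2q$, then $P_{j-q}D_i=D_i$ and
$P_{j-q}D_j=0$, so $D_i$ and $D_j$ are orthogonal. It follows that
\begin{equation}
\Big\|\sum_im_iD_i\Big\|_{L^2}^2\le16q\Lambda^2V_2(m).
\label{orth}
\end{equation}
As $V_2(m)\to0$ each $m_i$ tends to zero, while $P_{i-q}X-X$ and $R_i$ tend to
zero in $L^1$ as $i\to\infty$. Equations (\ref{decomp}) and (\ref{orth}) give
$\limsup\|X[m]-X\|_{L^1}\le2\|F_\Lambda\|_{L^1}$. Letting $\Lambda\to\infty$
proves the first claim.

For the second, define $r_l$ by $\log_2\log_2(2/r_l)=l^2$ and take
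$m=m_{r_l}^{\rm LL}$. Then $m_i=l^{-2}$ for $i<l^2$, and the $Z_i$ do not
depend on $l$. The right side of Eq.~(\ref{orth}) is summable in $l$, so
$\sum_im_iD_i\to0$ almost everywhere. The square bracket in
Eq.~(\ref{decomp}) tends to $2F_\Lambda$ almost everywhere, by the martingale
convergence theorem and because $\sum_i\|R_i\|_{L^1}<\infty$. So do its
arithmetic means. Letting $\Lambda\to\infty$ through the integers proves
convergence along $r_l$. Finally, for $r_{l+1}<r\le r_l$ the measures
$m_r^{\rm LL}$ and $m_{r_l}^{\rm LL}$ differ by $O(1/l)$ in total variation.
The corresponding averages differ by at most $CF/l$.
\end{pf}

\subsection{Scale-averaging a single snapshot\label{snapshot}}

\begin{theorem}\label{thm1}
Let $\bu$ be a critical Euler flow. Then $\eps=\eps(\cdot,t)\,dt$, where
$\eps(\cdot,t)$ is a finite signed measure in space, and the following hold.

(a) For almost every $t$ and every continuous $\varphi$,
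$\Pi^\varphi[m_r^{\rm LL}](t)\to\eps^\varphi(t)$ as $r\to0$. This is
Eq.~(\ref{main}).

(b) For every continuous $\varphi$,
$\int_0^1|\Pi^\varphi[m]-\eps^\varphi|\,dt\to0$ as $V_2(m)\to0$.

(c) If $\bu\in L^3_tC^{1/3}_\bx$, then $\eps$ is an integrable function and
$\Pi[m_r^{\rm LL}](\bx,t)\to\eps(\bx,t)$ at almost every point $(\bx,t)$.
\end{theorem}

\begin{pf}
Let $\varphi$ be smooth. By Eq.~(\ref{basic}),
$|\Pi_r^\varphi|\le\frac54\|\varphi\|_\infty M^3$, which is integrable in
time. By Eq.~(\ref{weakrate}), $\eps^\varphi$ is a function obeying the same
bound. Take a smooth cutoff $\theta(t)$ with compact support in $(0,1)$. Lemma
\ref{rough} shows that $X_r=\theta\Pi_r^\varphi$ and $X=\theta\eps^\varphi$,
extended periodically, satisfy Lemma \ref{abstract} with $d=1$ and
$\gamma=1/21$. Letting $\theta$ increase to one gives (a) and (b) for this
$\varphi$.

Choose a single null set of times for a countable family of smooth weights
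which is dense in the continuous functions, and include in it the times with
$M(t)=\infty$. At any other time the functions $\Pi[m_r^{\rm LL}](\cdot,t)$
are bounded in $L^1$ by $\frac54M(t)^3$ and converge against a dense family.
They therefore converge weakly to a measure $\eps(\cdot,t)$, and
$\eps=\eps(\cdot,t)\,dt$. This proves (a). The same bound extends (b) to
continuous weights.

In case (c), $|\Pi_r(\bx,t)|\le\frac54\|\bu(t)\|_{C^{1/3}}^3$, and $\eps$
inherits this integrable bound. After rescaling the box, apply Lemma
\ref{abstract} with $d=4$ to $\theta\Pi_r$ and $\theta\eps$.
\end{pf}

The sphere may be replaced by finitely many lattice directions at each scale.
As in Ref.~\cite{TKE}, take the directions of the integer vectors of length at
most $H$, and weight each by the normalized area of its Voronoi cell. That
paper uses $H=\sqrt{11}$. Call the resulting flux $\Pi_r^H$. Every unit vector
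is within $C/H$ of one of these directions, and
\[
\|\delta u_L(r\bn)-\delta u_L(r\bn')\|_3\le CMr^{1/3}|\bn-\bn'|^{1/3}.
\]
Hence $\|\Pi_r^H-\Pi_r\|_1\le CM^3H^{-1/3}$, uniformly in $r$. In case (c) the
same estimate holds pointwise, with the H\"older norm in place of $M$. Theorem
\ref{thm1} thus remains true for $\Pi_r^{H(r)}$, however slowly
$H(r)\to\infty$ as $r\to0$.

\subsection{Temporal variance\label{variance}}

We next bound the error at a finite Reynolds number. The flux at scale $r$
cannot be expected to follow arbitrarily fast changes of the dissipation, so
the bound contains the quantity
\[
{\rm osc}(t,\tau)=\sup_{I\ni t,\ |I|\le\tau}
\Big|\frac1{|I|}\int_I\eps^\varphi(t')\,dt'-\eps^\varphi(t)\Big| ,
\]
where $I$ runs over subintervals of $[0,1]$. It tends to zero with $\tau$ at
every Lebesgue point of $\eps^\varphi$.

\begin{theorem}\label{thm2}
Assume Eq.~(\ref{bounds}), and let $\kappa$ and $\eta$ be given by
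Eq.~(\ref{kappa}). Let $\varphi\in C^2$, and let $m$ be carried by the scales
$r\ge\eta$. For every $\lambda\ge1$,
\begin{align}
|\Pi^\varphi[m](t)-\eps^\varphi(t)|\le{}&C\lambda\sqrt{V_\kappa(m)}
+C\int[r^{1/3}+(\eta/r)^{2-\zeta_2}]\,dm(r)\nonumber\\
&+\int{\rm osc}(t,r^{\zeta_2})\,dm(r)
\label{tail}
\end{align}
outside a set of times of measure at most $2e^{-\lambda^2}$. The constant $C$
depends only on $M_0$ and $\|\varphi\|_{C^2}$, and not on $\nu$.
\end{theorem}

\begin{pf}
Let $E_r$ average a function of time over the dyadic intervals whose length
lies in $(r^{\zeta_2}/2,r^{\zeta_2}]$. Now write $P_j=E_{2^{-n_j}}$, so that
$P_0$ is the mean over $[0,1]$. Put
$Y_r=\Pi_r^\varphi-E_r(\eps^\varphi+b_r)$. Then
\[
\Pi_r^\varphi-\eps^\varphi=Y_r+E_rb_r+(E_r\eps^\varphi-\eps^\varphi).
\]
The last two terms give the two integrals in Eq.~(\ref{tail}). It remains to
estimate $Y[m]$.

By Eq.~(\ref{slow}),
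$Y_r=\Pi_r^\varphi-E_r\Pi_r^\varphi+E_r(de_r^\varphi/dt)$. The mean of
$de_r^\varphi/dt$ over an interval of length $\tau$ is at most
$Cr^{\zeta_2}/\tau$ in magnitude. In particular $|Y_r|\le C$. Let $r\in B_i$.
For $j\le i$ the partition of $P_j$ is coarser than that of $E_r$, so
\[
|P_jY_r|=|P_j(de_r^\varphi/dt)|\le C2^{-\zeta_2(n_i-n_j)}
\le C2^{-\zeta_2(i-j)} .
\]
For $j\ge i+2$ it is finer. Since $r^\kappa\ge2^{-n_{i+2}}$,
Eq.~(\ref{fast}) gives
\[
|Y_r-P_jY_r|=|\Pi_r^\varphi-P_j\Pi_r^\varphi|
\le C2^{-\zeta_2(n_j-n_{i+2})/7}\le C2^{-\zeta_2(j-i)/7}.
\]
Set $\Delta_0=P_0$ and $\Delta_j=P_j-P_{j-1}$. The three bounds combine to
give $|\Delta_jY_r|\le C2^{-2|i-j|/21}$ for all $j\ge0$. Integrating over $r$
and using Young's inequality for sequences,
\[
|\Delta_jY[m]|\le c_j:=C\sum_i2^{-2|i-j|/21}m_i,\qquad
\sum_jc_j^2\le CV_\kappa(m).
\]
Now $Y[m]=\sum_j\Delta_jY[m]$ almost everywhere, and the terms with $j\ge1$
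are martingale differences. Azuma's inequality \cite{Azuma} states that a sum
of martingale differences bounded by $c_j$ exceeds
$\lambda(2\sum c_j^2)^{1/2}$ in magnitude with probability at most
$2e^{-\lambda^2}$. The term $j=0$ is at most $c_0\le C\sqrt{V_\kappa}$.
\end{pf}

For the logarithmic average over the whole range $[\eta,1]$, with
$Re=1/\nu$ large, the first term of Eq.~(\ref{tail}) is at most
\begin{equation}
C\lambda\left[\frac{2-\zeta_2-\zeta_4}{\zeta_2}+\frac1{\ln Re}\right]^{1/2},
\label{floor}
\end{equation}
and the second is $O(1/\ln Re)$. When $\kappa=1$ the first summand in
Eq.~(\ref{floor}) vanishes, and we obtain a simpler snapshot law.

\begin{corollary}\label{logcor}
Suppose that $\nu=0$ and that Eq.~(\ref{bounds}) holds with
$\zeta_2+\zeta_4=2$. This includes every unforced solution in
$L^\infty_tC^{1/3}_\bx$. Then, for almost every $t$ and every continuous
$\varphi$,
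\[
\lim_{r\to0}\frac1{\ln(1/r)}\int_r^1\Pi_\rho^\varphi(t)\,\frac{d\rho}\rho
=\eps^\varphi(t).
\]
\end{corollary}

\begin{pf}
Take $\varphi$ smooth, $r=2^{-N}$ and $\lambda^2=2\ln N$. Then $V_1=1/N$, and
the exceptional sets have summable measure. By the Borel-Cantelli lemma, for
almost every $t$ Eq.~(\ref{tail}) holds for all large $N$. Its right side
tends to zero at the Lebesgue points of the bounded function $\eps^\varphi$.
Intermediate values of $r$ change the average by $O(1/N)$. Continuous weights
are treated as in Theorem \ref{thm1}.
\end{pf}

\subsection{Flows which attain the variance\label{sharp}}

Finally we show that the term $\sqrt{V_\kappa}$ is really present. We take
$\varphi=1$ and use shear flows of the type studied by DiPerna and Majda
\cite{DM} and by Bardos and Titi \cite{BT}. The flows consist of many thin
layers, arranged so that all scales in a band oscillate with one frequency. We
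say that a sequence $m^{(l)}$ \emph{concentrates at zero} if
$m^{(l)}([\rho,1])\to0$ for each $\rho>0$.

\begin{theorem}\label{thm3}
Let $\zeta_2>2/3$, $\zeta_4>1$ and $\zeta_2+\zeta_4\le2$. There is an unforced
Euler solution with $\eps=0$ which satisfies Eq.~(\ref{bounds}) and is
H\"older continuous in space with exponent $\zeta_4-1$. There are constants
$c,r_*>0$ for which the following hold.

(a) For every $m$ carried by $(0,r_*]$,
$\int_0^1\av{\Pi[m]}^2dt\ge cV_\kappa(m)$.

(b) If $m^{(l)}$ concentrates at zero, then for almost every $t$,
\[
\limsup_{l\to\infty}\av{\Pi[m^{(l)}]}^2\ge
c\limsup_{l\to\infty}V_\kappa(m^{(l)}).
\]
Moreover, for almost every $t$, $\av{\Pi_r}$ has no limit as $r\to0$.

(c) If $\kappa>1$, there is a second continuous unforced solution with
$\eps=0$ and
\[
\|\delta_\by\bu\|_3^3\le C|\by|\,[\ln\ln(16/|\by|)]^{3/2}
\qquad(|\by|\le1,\ 0\le t\le1),
\]
such that $\int_0^1|\av{\Pi[m]}|\,dt\ge c$ for every $m$ with compact support
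in $(0,r_*]$.
\end{theorem}

\begin{pf}
\emph{One layer.} Fix smooth, nonnegative, nonzero functions $a$ and $b$ with
compact support in $(1,2)$ and $(3,4)$ respectively. Fix a smooth function $v$
with compact support in $(0,3)$, equal to one on $[1,2]$. For an integer $k$,
a frequency $\omega$, an amplitude $\beta$ and a position $y_k$, put
$Y=k(x_2-y_k)$ and
\begin{equation}
\bu^k=\Big(\frac\omega k\,v(Y),\ 0,\
\beta\,[a(Y)\cos(kx_1-\omega t)+b(Y)\cos kx_1]\Big).
\label{layer}
\end{equation}
Since $v=1$ on the support of $a$ and $v=0$ on that of $b$, we have
$\partial_tu_3+u_1\partial_1u_3=0$. Thus $\bu^k$ is a smooth Euler solution
with zero pressure, supported in a slab of width $4/k$. Layers in disjoint
slabs can be added.

\emph{Choice of layers.} For $i\ge i_0$ and $n_i\le n<n_{i+1}$, set
\[
\omega_i=2\pi\lceil2^{\zeta_2n_{i+1}}\rceil,\qquad A_n=2^{-n}\omega_i .
\]
Since $n<n_{i+1}\le\kappa n+1$,
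\begin{equation}
2^{(\zeta_2-1)n}\le A_n\le C2^{-(\zeta_4-1)n}.
\label{An}
\end{equation}
Let $N_n$ be the largest power of two not exceeding $A_n^{-3}$. Then
$N_n\to\infty$, while $N_n2^{-n}\le2^{-(3\zeta_2-2)n}$ is summable. Choose
$i_0\ge1$ so large that $A_n\le1$, that $\sum_n4N_n2^{-n}\le1$, and that
$\omega_{i+1}\ge\frac32\omega_i$.

The number $d_n=2^n/N_n$ is an integer. In the octave $[2^n,2^{n+1})$ use the
$N_n$ wave numbers $k=2^n+jd_n$, $0\le j<N_n$, with $\omega=\omega_i$ and
$\beta^2=d_n/\omega_i\le2A_n^2$. Place all the slabs disjointly in
$0\le x_2\le1$, and let $\bu$ be the sum of all the layers.

The contribution $\bu^{(n)}$ of octave $n$ has magnitude at most $CA_n$ and
gradient at most $C2^nA_n$. It occupies a volume at most $CA_n^{-3}2^{-n}$. By
Eq.~(\ref{An}), for $p=2,3,4$,
\[
\|\bu^{(n)}\|_p^p+2^{-np}\|\nabla\bu^{(n)}\|_p^p
\le CA_n^{p-3}2^{-n}\le C2^{-\zeta_pn}.
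\]
Therefore
\begin{equation}
\|\delta_\by\bu\|_p\le C\sum_n2^{-\zeta_pn/p}\min(1,2^n|\by|)
\le C|\by|^{\zeta_p/p}.
\label{sum}
\end{equation}
The same argument in the supremum norm gives the H\"older exponent
$\zeta_4-1$. The series for $\bu$ converges uniformly, and its partial sums
are smooth solutions. The Euler equations and local energy conservation pass
to the limit, so $\eps=0$.

\emph{The flux.} By Lemma \ref{balance},
$\av{\Pi_r}=-\frac12\frac d{dt}\av{\bu\cdot\chi_r*\bu}$. The component $u_1$
is steady. In $u_3$ the cross terms between layers vanish, because different
layers have different wave numbers in $x_1$. Within one layer only the cross
term between $a$ and $b$ depends on time. It equals
$2\beta^2k^{-1}g(kr)\cos\omega t$, where
\[
g(\xi)=\frac1{4\pi}\int a(Y)\,b(Y')\,\chi_\xi(X,Y-Y',Z)\cos X\;
dX\,dZ\,dY\,dY'
\]
and $\chi_\xi$ is defined on $\mathbb R^3$ by the same formula as before, for
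all $\xi>0$. Hence
\begin{equation}
\av{\Pi_r}=\sum_{i\ge i_0}G_i(r)\sin\omega_it,\qquad
G_i(r)=\sum_{n_i\le n<n_{i+1}}\ \sum_{k\ \text{in octave}\ n}
\frac{d_n}k\,g(kr).
\label{lacunary}
\end{equation}
We put $G_i=0$ for $i<i_0$.

The function $g$ is continuous, vanishes for $\xi\le1$, and satisfies
$|g(\xi)|\le C/\xi$. The weights $d_n/k$ in one octave add up to at most one.
For $r\in B_j$ it follows that $G_i(r)=0$ if $i<j$, and that
\begin{equation}
|G_i(r)|\le C2^{-|i-j|}
\label{decay}
\end{equation}
for all $i$. These bounds also justify the termwise differentiation.

The sum $\sum_iG_i(r)$ is a Riemann sum for $\int g(kr)\,dk/k$, with relative
mesh at most $1/N_n\to0$. By dominated convergence it tends, as $r\to0$, to
$c_0=\int_0^\infty g(\xi)\,d\xi/\xi$. Direct integration gives
$\int_0^\infty\chi_\xi(\by)\,d\xi/\xi=1/(4\pi|\by|^3)$. The Fourier transform
of the Poisson kernel in the variables $(X,Z)$ then yields
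\[
c_0=\frac1{8\pi}\iint a(Y)\,b(Y')\,\frac{e^{-|Y-Y'|}}{|Y-Y'|}\,dY\,dY'>0 .
\]
Choose $r_*$ so that $\sum_iG_i(r)\ge c_0/2$ for $r\le r_*$.

\emph{Proof of (a).} Let $\mu_i=\int G_i\,dm$. The sines in
Eq.~(\ref{lacunary}) are orthogonal on $[0,1]$, so the mean square equals
$\frac12\sum_i\mu_i^2$. The $G_i$ need not be positive, so we pair $\mu_i$
with the slowly varying sequence $w_i=\sum_je^{-\alpha|i-j|}m_j$. It satisfies
$w_j\ge m_j$ and $|w_i/w_j-1|\le e^{\alpha|i-j|}-1$. For a small fixed
$\alpha>0$ and all $r\in B_j$ with $r\le r_*$, Eq.~(\ref{decay}) gives
\[
\sum_iw_iG_i(r)\ge w_j\Big[\frac{c_0}2
-C\sum_i2^{-|i-j|}\big(e^{\alpha|i-j|}-1\big)\Big]\ge\frac{c_0}4\,m_j .
\]
Integration against $m$ gives $\sum_iw_i\mu_i\ge c_0V_\kappa/4$. Since
$\sum_iw_i^2\le C_\alpha V_\kappa$, the Cauchy-Schwarz inequality proves (a).

\emph{Proof of (b).} Let $\mu_i^{(l)}=\int G_i\,dm^{(l)}$. The sums
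$\sum_i|\mu_i^{(l)}|$ are bounded, by Eq.~(\ref{decay}). Each $\mu_i^{(l)}$
tends to zero with $1/l$, because $G_i$ vanishes near $r=0$. The sums and
nonzero differences of $\omega_i$ and $\omega_j$ tend to infinity in magnitude
as $i,j\to\infty$. For any measurable set $E$ of times, the Riemann-Lebesgue
lemma and part (a) therefore give
\[
\int_E\av{\Pi[m^{(l)}]}^2dt=\frac{|E|}2\sum_i(\mu_i^{(l)})^2+o(1)
\ge c|E|\,V_\kappa(m^{(l)})-o(1).
\]
The mass of $m^{(l)}$ above $r_*$ contributes only to the $o(1)$ term. The
integrands are uniformly bounded and $E$ is arbitrary, so Fatou's lemma for
the upper limit gives the stated inequality.

Suppose that $\av{\Pi_r}$ had a limit on a set of positive measure. These
functions are bounded and converge weakly to zero, so the limit would vanish
almost everywhere on that set. This contradicts the inequality for point
masses, which have $V_\kappa=1$.

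\emph{Proof of (c).} Multiply $\beta$ by $\sqrt i$ in each layer of frequency
$\omega_i$. Since $\kappa>1$, we have $i\le C\ln(2+n)$. The series still
converges uniformly, and the sum (\ref{sum}) with $p=3$ gives the stated
bound. The coefficients $\mu_i$ are replaced by $i\mu_i$, and
\[
\sum_ii^2\mu_i^2\ge\frac{(\sum_i\mu_i)^2}{\sum_{i\ge1}i^{-2}}
\ge\frac{3c_0^2}{2\pi^2}.
\]
For trigonometric series whose successive frequencies have ratio at least
$3/2$, the $L^1$ and $L^2$ norms are comparable with absolute constants
(Ref.~\cite{Zygmund}, Chap.~V, Sec.~8). This proves (c).
\end{pf}

Theorems \ref{thm1} and \ref{thm3} together identify the scale averages which
can replace the time average.

\begin{corollary}\label{iff}
Let $m^{(l)}$ concentrate at zero. Then
$\Pi^\varphi[m^{(l)}]\to\eps^\varphi$ in $L^1(0,1)$, for every critical Euler
flow and every continuous $\varphi$, if and only if
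\begin{equation}
\sup_{0<\rho<1}m^{(l)}([\rho^2,\rho])\to0 .
\label{criterion}
\end{equation}
\end{corollary}

\begin{pf}
For $\kappa=2$, an interval $[\rho^2,\rho]$ meets at most two bands, and each
band other than $B_0$ is covered by two such intervals. The mass of $B_0$
tends to zero. Condition (\ref{criterion}) is thus equivalent to
$V_2(m^{(l)})\to0$, and sufficiency is Theorem \ref{thm1}(b). For necessity
take a flow of Theorem \ref{thm3} with $\kappa>1$. Its mean flux is bounded,
so convergence in $L^1$ implies convergence in $L^2$. Part (a) then gives
$V_\kappa\to0$, and hence $V_2\to0$.
\end{pf}

The logarithmic average puts half of its mass on $[r,\sqrt r]$, so it
violates Eq.~(\ref{criterion}). By Theorem \ref{thm3}(b) it fails at almost
every time for flows with $2-\zeta_2-\zeta_4$ positive and arbitrarily small.
The hypothesis on the exponents in Corollary \ref{logcor} is therefore sharp.

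\section{Conclusions\label{disc}}

We have removed the time average from the local 4/5ths law for
Onsager-critical Euler flows. Almost every snapshot determines the dissipation
measure at its own instant, through the explicit formula (\ref{main}). The
weights are the same for all flows, and finitely many lattice directions
suffice at each scale. With H\"older regularity $1/3$ the volume average can
be removed as well.

The expectation of Ref.~\cite{TKE}, that angle-averaging alone gives converged
statistics in one snapshot, does not follow from the equations of motion and
bounds on the structure functions. Under those assumptions the worst-case
variance of the fluctuating part is of order $V_\kappa(m)$, throughout the
range of exponents in Theorem \ref{thm3}. That range includes the commonly
quoted values $\zeta_2\approx0.70$ and $\zeta_4\approx1.28$, for which
$\kappa-1\approx0.03$. Curvature of $\zeta_p$ matters because it allows a wide
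range of scales to share one turnover time, and so to fluctuate together.

These statements concern every flow in a regularity class. The bounds on the
increments are assumptions, and we have not derived them from the
Navier-Stokes equations. We have not estimated the constants, and the
convergence which can be guaranteed is very slow. The flows of Theorem
\ref{thm3} are nondissipative and highly organized. In a turbulent flow,
distant small eddies may be nearly independent, and the volume average would
then give further cancellation. Whether this happens is a statistical question
which our results leave open.

\end{document}
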